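\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{koro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bd}{{\mathrm{bd}}\,}
\newcommand{\inte}{{\mathrm{int}}\,}
\newcommand{\relint}{{\mathrm{relint}}\,}

\begin{document}

\title{Functionals which admit kinematic or translative integral formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove converses to the kinematic and translative formulas of integral geometry. They give a characterization of the intrinsic volumes in which neither additivity nor locality is assumed, a classification of all continuous translation invariant functionals with a finite translative formula, and a characterization of Weil's local functionals on polytopes.
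\end{abstract}

\section{Introduction}

The principal kinematic formula expresses the integral of an intrinsic volume of $K\cap gM$, over all rigid motions $g$, as a finite sum of products of a functional of $K$ and a functional of $M$. This separation of the two bodies is the reason why mean values of isotropic Boolean models depend on finitely many parameters of the grains (see \cite{SW}). Hadwiger \cite{H} showed that every continuous additive functional on convex bodies has such a formula. Weil \cite{W1} examined whether additivity is needed, and found that on polytopes it is not. There, the existence of a local extension already implies a translative integral formula, and the non-additive contents of the skeletons even satisfy a kinematic formula. General convex bodies are treated in \cite{W2}, and a translative formula for simple valuations was given by Schneider \cite{S03}.

These results give sufficient conditions. They leave open which properties a functional must have if it satisfies an integral formula. This is the question which we study here, and we do not know of earlier results on it. Hadwiger's characterization of the intrinsic volumes has recently been strengthened by Knoerr \cite{Kn}, who replaces continuity by measurability on polytopes, but keeps additivity. The characterization of curvature measures by Schuhmacher and Wannerer \cite{SchW} starts from locality, which for continuous kernels implies additivity \cite{W2}. We shall assume neither of these properties.

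Our first result says that a motion invariant functional on convex bodies, which is continuous and homogeneous (or, more generally, sufficiently smooth under dilatations), has a kinematic formula with finitely many terms only if it is a linear combination of intrinsic volumes. Nothing is required of the functionals on the right side of the formula. Continuity alone is not sufficient for this conclusion, since the inclusion measures of integral geometry also have finite kinematic formulas. We show that they are the only source of exceptions. Every continuous functional with a finite kinematic formula is the sum of a valuation and of finitely many components, each belonging to the inclusion measure of a convex body. For the translation group we determine these components completely.

On polytopes, continuity is not a natural assumption. There we show that Weil's condition is the exact one: under a boundedness assumption which all local functionals fulfil, the translative formula holds if and only if the functional is local.

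The results are formulated in the next section and proved in Sections 3 to 6. The final section contains an application to Poisson processes and Boolean models.

\section{Definitions and results}

Let $\cK$ be the space of non-empty compact convex sets in $\R^d$, $d\ge2$, with the Hausdorff metric, and let $\cP\subset\cK$ be the set of polytopes. Our reference for convex geometry is \cite{S}. We write $B$ for the unit ball, $\lambda$ for the Lebesgue measure, $V_0,\dots,V_d$ for the intrinsic volumes and $S_{d-1}(K,\cdot)$ for the surface area measure. The erosion of $K$ by $T$ is
$$K\ominus T=\{x: T+x\subset K\}.$$
All functionals vanish at the empty set. A functional $\varphi$ is {\it additive}, or a {\it valuation}, if $\varphi(K)+\varphi(L)=\varphi(K\cup L)+\varphi(K\cap L)$ whenever $K,L,K\cup L\in\cK$. It is {\it simple} if it vanishes on bodies of dimension less than $d$. It is {\it homogeneous} if, for some $q\in\R$, we have $\varphi(tK)=t^q\varphi(K)$ for all $K$ and $t>0$.

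Let $H$ be a closed subgroup of $SO_d$ with invariant probability measure $\nu$. Let $G$ be the group of the maps $x\mapsto\vartheta x+z$, $\vartheta\in H$, $z\in\R^d$, with the measure $\mu=\nu\otimes\lambda$. This measure is left, right and inversion invariant. The main cases are the group $G_d$ of rigid motions and the group of translations. For a continuous functional $\varphi$ on $\cK$, we put
$$A_M\varphi(K)=\int_G\varphi(K\cap gM)\,\mu(dg),\qquad K,M\in\cK .$$
We say that $\varphi$ has a {\it finite formula} for $G$ if there are functions $\alpha_i,\beta_i:\cK\to\R$ such that
\begin{equation}\label{finite}
\int_G\varphi(K\cap gM)\,\mu(dg)=\sum_{i=1}^n\alpha_i(K)\beta_i(M),\qquad K,M\in\cK .
\end{equation}
Here, the number $n$ and the functions $\alpha_i,\beta_i$ are arbitrary.

We call a continuous functional $\varphi$ {\it regular} if $t\mapsto\varphi(tK)$ is $d$ times differentiable on $(0,\infty)$, for each $K$, and the $d$th derivative is continuous in $(t,K)$. Every finite sum of continuous homogeneous functionals is regular.

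\begin{theorem}\label{th1}
Let $\varphi:\cK\to\R$ be regular and motion invariant. Then $\varphi$ has a finite formula for $G_d$ if and only if it is a linear combination of $V_0,\dots,V_d$.

For each of the groups $G$, a regular $G$-invariant functional with a finite formula for $G$ is a valuation.
\end{theorem}

To describe the situation without regularity, we use the {\it inclusion measure} of a body $T\in\cK$ (see \cite{Z}, for example),
$$m_T(K)=\mu(\{g\in G:T\subset gK\})=\int_H V_d(\vartheta K\ominus T)\,\nu(d\vartheta).$$
If $T$ is a point, then $m_T=V_d$. We call the bodies $gT$, $g\in G$, the {\it copies} of $T$. In the next theorem, no invariance is assumed.

\begin{theorem}\label{th2}
Let $\varphi:\cK\to\R$ be continuous and satisfy \eqref{finite}. Then
$$\varphi=\varphi_0+\varphi_1+\dots+\varphi_k,\qquad 0\le k\le n,$$
where all $\varphi_i$ are continuous and have finite formulas, and $\varphi_0$ is a valuation. There are bodies $T_1,\dots,T_k\in\cK$ of positive diameter, none a copy of another, such that, for $i=1,\dots,k$,
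\begin{itemize}
\item $\varphi_i(K)=0$ unless $K$ contains a copy of $T_i$,
\item $(A_M-m_{T_i}(M))^n\varphi_i=0$ for all $M\in\cK$.
\end{itemize}
If $\varphi$ is $G$-invariant, so are all $\varphi_i$.

Moreover, a continuous functional $\varphi\not\equiv0$ satisfies
\begin{equation}\label{mult}
\int_G\varphi(K\cap gM)\,\mu(dg)=\varphi(K)\varphi(M),\qquad K,M\in\cK,
\end{equation}
if and only if $\varphi=m_T$ for some $T\in\cK$.
\end{theorem}

In particular, $\varphi$ coincides with a valuation on all bodies of sufficiently small diameter. If $\varphi$ is homogeneous, additivity on small bodies implies additivity on $\cK$. Conversely, every continuous valuation has a finite formula for $G_d$, by Hadwiger's general integral geometric theorem \cite[Theorem 5.1.2]{SW}. Thus we obtain the following.

\begin{koro}
A continuous homogeneous functional on $\cK$ has a finite formula for $G_d$ if and only if it is a valuation.
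\end{koro}

For the translation group, we can list all invariant solutions.

\begin{theorem}\label{th3}
A continuous translation invariant functional $\varphi:\cK\to\R$ has a finite formula for the translation group if and only if
$$\varphi(K)=\sum_{i=0}^k\left(c_iV_d(K\ominus T_i)+\int_{S^{d-1}}f_i(u)\,S_{d-1}(K\ominus T_i,du)\right)$$
with $k\ge0$, $T_0=\{0\}$, bodies $T_1,\dots,T_k\in\cK$, constants $c_i$ and continuous functions $f_i$ on $S^{d-1}$, of which $f_1,\dots,f_k$ are odd.
\end{theorem}

In general, therefore, translative formulas contain mixed functionals of both bodies. Their content is that the integral splits into terms which are homogeneous in each body. We say that $\varphi$, defined on $\cK$ or on $\cP$, {\it satisfies the translative formula} if
\begin{equation}\label{poly}
(r,s)\mapsto\int_{\R^d}\varphi(rK\cap(sM+x))\,\lambda(dx)
\end{equation}
is a polynomial on $(0,\infty)^2$, for all $K,M$ in the domain of $\varphi$.

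Following \cite{W1}, a functional $\varphi$ on $\cP$ is {\it local} if $\varphi(P)=\Phi(P,\R^d)$ for a translation covariant and locally determined kernel $\Phi$. By \cite[Theorem 2.1]{W1}, a local functional has the form
\begin{equation}\label{faces}
\varphi(P)=\sum_{j=0}^d\sum_{F\in{\cal F}_j(P)}f(N(P,F))V_j(F)
\end{equation}
with a measurable function $f$. Here, ${\cal F}_j(P)$ is the set of $j$-faces of $P$ (including $P$, if $j=\dim P$) and $N(P,F)$ is the normal cone. Conversely, \eqref{faces} defines a local functional, as one sees on replacing $V_j(F)$ by the Lebesgue measure on $F$.

We call $\varphi:\cP\to\R$ {\it weakly bounded} if, for every $r>0$ and every finite set $U\subset S^{d-1}$, it is bounded on the polytopes in $rB$ which are intersections of halfspaces with outer normals in $U$. Only finitely many normal cones occur for these polytopes, so every local functional is weakly bounded.

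\begin{theorem}\label{th4}
For a measurable, weakly bounded and translation invariant functional $\varphi$ on $\cP$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\varphi$ is local.
\item[\rm(b)] $\varphi$ satisfies the translative formula.
\item[\rm(c)] For one $d$-dimensional $M$, for $r=1$ and for all $K$, the function \eqref{poly} is a polynomial in $s$.
\end{enumerate}
For a continuous translation invariant functional $\varphi$ on $\cK$, each of {\rm(b)} and {\rm(c)} is equivalent to the additivity of $\varphi$.
\end{theorem}

We shall use the following known results on a continuous translation invariant valuation $\psi$ on $\cK$ (see also \cite[Chapter 6]{S}).
\begin{itemize}
\item[(V1)] If $\psi$ is motion invariant, it is a linear combination of $V_0,\dots,V_d$ \cite{H}.
\item[(V2)] $\psi$ is a sum of continuous translation invariant valuations which are homogeneous of degrees $0,\dots,d$ \cite{M77}.
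\item[(V3)] If $\psi$ has degree $d$, then $\psi=cV_d$ \cite{H}. If $\psi$ has degree $d-1$, then $\psi(K)=\int f\,dS_{d-1}(K,\cdot)$ with a continuous function $f$, which is unique up to a linear function \cite{M80}.
\item[(V4)] $\psi$ is simple if and only if $\psi(K)=cV_d(K)+\int f\,dS_{d-1}(K,\cdot)$ with a continuous odd function $f$ \cite{Kl,S96}.
\end{itemize}

\section{Properties of the kinematic integral}

In this section and the next, functionals may have complex values. For $K_0\in\cK$, let $\cK(K_0)$ be the compact set of bodies contained in $K_0$. The operators $A_M$ also act on functions defined only on $\cK(K_0)$. We put $A_\emptyset=0$.

\begin{lemma}\label{basic}
Let $\varphi$ be continuous on $\cK$ and let $K,M,N\in\cK$. Then $A_M\varphi$ is continuous, and
\begin{equation}\label{commute}
A_MA_N\varphi(K)=A_NA_M\varphi(K)=\int_GA_{M\cap hN}\varphi(K)\,\mu(dh).
\end{equation}
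If $M$ has interior points, then
\begin{equation}\label{limit}
\lim_{s\to\infty}s^{-d}A_{sM}\varphi(K)=V_d(M)\varphi(K).
\end{equation}
If $\varphi$ is $G$-invariant, then so is $A_M\varphi$, and $A_M\varphi(K)=A_K\varphi(M)$.
\end{lemma}

\begin{proof}
Let $K_j\to K$ and $z\notin\bd(K-\vartheta M)$. Then $K$ and $\vartheta M+z$ are disjoint or cannot be separated by a hyperplane. In both cases,
$$\varphi(K_j\cap(\vartheta M+z))\to\varphi(K\cap(\vartheta M+z))$$
(see \cite[Theorem 1.8.10]{S}). Dominated convergence gives the continuity.

The first two expressions in \eqref{commute} are both equal to the integral of $\varphi(K\cap gM\cap hN)$ over $G\times G$. The third arises if $h$ is replaced by $gh$.

For \eqref{limit}, we may assume $0\in\inte M$ and choose $a>0$ such that $K$ and $-K$ lie in $a\vartheta M$, for all $\vartheta$. For $s>a$, the body $s\vartheta M+z$ contains $K$ if $-z\in(s-a)\vartheta M$, and it misses $K$ if $-z\notin(s+a)\vartheta M$. The remaining vectors $z$ have measure $O(s^{d-1})$, and $\varphi$ is bounded on $\cK(K)$.

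The last assertion follows from the invariance properties of $\mu$.
\end{proof}

The next lemma is our source of additivity. It is related to Weil's theorem that continuous local functionals are additive \cite[Theorem 2.1]{W2}, but it needs no local extension.

\begin{lemma}\label{small}
Let $\psi$ be continuous on $\cK$. Suppose that, for each $\varepsilon>0$, $\psi$ is a finite sum of functionals $A_M\eta$ with continuous $\eta$ and with bodies $M$ of diameter at most $\varepsilon$. Then $\psi$ is a valuation.
\end{lemma}

\begin{proof}
Let $K$, $L$ and $N=K\cup L$ be convex bodies, and put
$$K_\varepsilon=N\cap(K+\varepsilon B),\qquad L_\varepsilon=N\cap(L+\varepsilon B).$$
Let $E\in\cK$ have diameter at most $\varepsilon$. If $E$ meets $K$, then $N\cap E\subset K_\varepsilon$, and otherwise $N\cap E\subset L_\varepsilon$. Hence the sets $K_\varepsilon\cap E$ and $L_\varepsilon\cap E$ are, in some order, equal to $N\cap E$ and $K_\varepsilon\cap L_\varepsilon\cap E$. We apply $\eta$, put $E=gM$, integrate and sum. The result is
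$$\psi(K_\varepsilon)+\psi(L_\varepsilon)=\psi(N)+\psi(K_\varepsilon\cap L_\varepsilon).$$
As $\varepsilon\downarrow0$, the bodies $K_\varepsilon$, $L_\varepsilon$ and $K_\varepsilon\cap L_\varepsilon$ decrease, and thus converge, to $K$, $L$ and $K\cap L$.
\end{proof}

We now determine the joint eigenvalues of the operators $A_M$.

\begin{lemma}\label{eigen}
Let $\eta\not\equiv0$ be a continuous function on $\cK(K_0)$ such that $A_M\eta=\chi(M)\eta$ for all $M\in\cK$, with numbers $\chi(M)\in{\mathbb C}$. Then $\chi=m_T$ for a body $T\in\cK(K_0)$.

Two bodies have the same inclusion measure if and only if they are copies of each other.
\end{lemma}

\begin{proof}
We use the fact that $V_1$ is continuous and strictly increasing on $\cK$. Put
$$w=\inf\{V_1(K):K\in\cK(K_0),\ \eta(K)\ne0\}.$$
For $j\ge1$, let $K_j$ maximize $|\eta|$ on the compact set
$$\{K\in\cK(K_0):V_1(K)\le w+1/j\}.$$
Then $\eta(K_j)\ne0$, and $|\eta(L)|\le|\eta(K_j)|$ for all bodies $L\subset K_j$. Passing to a subsequence, we have $K_j\to T$ with $V_1(T)=w$. For each $M$ and each $j$,
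\begin{equation}\label{quotient}
\chi(M)=\int_G\frac{\eta(K_j\cap gM)}{\eta(K_j)}\,\mu(dg),
\end{equation}
and the modulus of the integrand is at most ${\bf 1}\{K_0\cap gM\ne\emptyset\}$.

If $T\subset\inte gM$, the integrand is $1$ for large $j$. If $T\not\subset gM$, it is $0$ for large $j$. Indeed, otherwise a subsequence of the bodies $K_j\cap gM$ would converge to a body $L\subset T\cap gM$ with $V_1(L)\ge w=V_1(T)$, which forces $L=T$. For fixed $\vartheta$, the remaining motions have their translation vector in the boundary of the convex set $\{z:T\subset\vartheta M+z\}$, so they form a null set. Letting $j\to\infty$ in \eqref{quotient}, we get $\chi(M)=m_T(M)$.

Copies clearly have the same inclusion measure. Conversely, let $m_T=m_{T'}$. Since $m_T(T+\varepsilon B)>0$, a copy of $T'$ lies in $T+\varepsilon B$, for each $\varepsilon>0$. By compactness, a copy of $T'$ lies in $T$. The same holds with $T$ and $T'$ interchanged. Hence $V_1(T)=V_1(T')$, and the copy is equal to $T$.
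\end{proof}

Finally, we need a continuity property of erosions.

\begin{lemma}\label{erosion}
If $\psi$ is continuous and simple and $T\in\cK$, then $K\mapsto\psi(K\ominus T)$ is continuous. In particular, $m_T$ is continuous.
\end{lemma}

\begin{proof}
Let $K_j\to K$. Every limit of a subsequence of the sets $K_j\ominus T$ is contained in $K\ominus T$. If $K\ominus T$ has no interior points, this gives $\psi(K_j\ominus T)\to0=\psi(K\ominus T)$. Otherwise, each interior point $x$ of $K\ominus T$ satisfies $T+x\subset\inte K$ and so lies in $K_j\ominus T$ for large $j$. Then $K_j\ominus T\to K\ominus T$.
\end{proof}

\section{Kinematic formulas}

We first prove Theorem \ref{th2}.

\begin{proof}
Let $\cV=\cV(\varphi)$ be the complex linear span of the functionals $A_M\varphi$, $M\in\cK$. Its elements are continuous, they are $G$-invariant if $\varphi$ is, and $\dim\cV\le n$ by \eqref{finite}.

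A function belongs to a given finite-dimensional space of functions if and only if it is annihilated by all linear combinations of point evaluations which annihilate the space. Therefore, $\cV$ is closed under pointwise limits and pointwise integrals. Now \eqref{limit} shows that $\varphi\in\cV$, and \eqref{commute} shows that the $A_M$ are commuting endomorphisms of $\cV$. In particular, each element of $\cV$ has a finite formula.

By linear algebra, $\cV$ is the direct sum of the joint generalized eigenspaces of this family, and each non-zero invariant subspace contains a joint eigenvector. Lemma \ref{eigen} shows that the joint eigenvalues are inclusion measures. Thus
\begin{equation}\label{primary}
\cV=\cV_0\oplus\cV_1\oplus\dots\oplus\cV_k
\end{equation}
with invariant subspaces such that $A_M-m_{T_i}(M)$ is nilpotent on $\cV_i$, for all $M$. Here, $T_0=\{0\}$, only $\cV_0$ may be zero, and none of $T_0,\dots,T_k$ is a copy of another. Let $\varphi_i$ be the component of $\varphi$ in $\cV_i$. Since the eigenvalues are real, complex conjugation preserves each $\cV_i$, and so $\varphi_i$ is real.

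On $\cV_0$, the operator $A_{\varepsilon B}$ has the single eigenvalue $V_d(\varepsilon B)>0$, so it is surjective. By Lemma \ref{small}, all elements of $\cV_0$ are valuations.

Next, suppose that some element of $\cV_i$ does not vanish at a body $K_0$. The restrictions of the elements of $\cV_i$ to $\cK(K_0)$ then form a non-zero finite-dimensional space. On it, the operators $A_M-m_{T_i}(M)$ commute and are nilpotent, so there is a joint eigenvector with eigenvalues $m_{T_i}(M)$. Lemma \ref{eigen} yields a body $T\subset K_0$ with $m_T=m_{T_i}$, and $T$ is a copy of $T_i$. We have shown that
\begin{equation}\label{vanish}
\psi(K)=0\quad\text{if $\psi\in\cV_i$ and $K$ contains no copy of $T_i$}.
\end{equation}
This proves the first part of the theorem.

If $\varphi\not\equiv0$ satisfies \eqref{mult}, it is a joint eigenvector with eigenvalues $\varphi(M)$, hence $\varphi=m_T$ by Lemma \ref{eigen}. Conversely, $m_T$ is continuous and
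$$A_Mm_T(K)=\int_G\int_G{\bf 1}\{T\subset hK\}{\bf 1}\{T\subset hgM\}\,\mu(dg)\,\mu(dh)=m_T(K)m_T(M).$$
This completes the proof.
\end{proof}

For Theorem \ref{th1}, we have to show that the components $\varphi_1,\dots,\varphi_k$ cannot add up to a regular functional.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\varphi$ be regular and $G$-invariant, with a finite formula. We use \eqref{primary}. A suitable linear combination $A$ of finitely many operators $A_M$ has different eigenvalues on the different spaces $\cV_i$. The projections onto these spaces are then polynomials in $A$. Since $\cV$ is spanned by the functionals $A_M\varphi$, we have $\varphi_i\not\equiv0$ for $i=1,\dots,k$.

Assume that $k\ge1$ and put $\psi=\varphi-\varphi_0$. By (V2), $\varphi_0$ is regular, hence so is $\psi$. We may assume that $T=T_1$ has the smallest circumradius $R$ among $T_1,\dots,T_k$. Note that $R>0$.

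Consider the functionals $D\psi$, where $D$ runs through the polynomials in the operators $A_M$. They form an invariant subspace which contains $\varphi_1$. Hence one of them is a joint eigenvector $\eta\in\cV_1$. By the last assertion of Lemma \ref{basic},
$$m_T(M)\eta(K)=A_M\eta(K)=A_K\eta(M)=m_T(K)\eta(M).$$
Thus $\eta$ is a non-zero multiple of $m_T$, and $m_T=D\psi$ for some $D$.

Let $\|\cdot\|_r$ be the maximum norm on $\cK(rB)$. For this norm, $A_M$ has operator norm at most $V_d(M+rB)$. Since $rB\ominus T$ contains a ball of radius $r-R$, there is a constant $c$ such that
\begin{equation}\label{lower}
V_d(B)(r-R)^d\le m_T(rB)\le c\,\|\psi\|_r,\qquad R<r\le2R .
\end{equation}

On the other hand, \eqref{vanish} gives $\psi(tK)=0$ for $K\in\cK(B)$ and $0<t<R$. By Taylor's formula,
$$\psi(rK)=\int_R^r\frac{(r-t)^{d-1}}{(d-1)!}\,\frac{\partial^d}{\partial t^d}\psi(tK)\,dt .$$
The derivative in the integral is uniformly continuous on $[R,2R]\times\cK(B)$ and vanishes for $t=R$. Therefore, $\|\psi\|_r=o((r-R)^d)$ as $r\downarrow R$, in contradiction to \eqref{lower}.

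Hence $k=0$, and $\varphi=\varphi_0$ is a valuation. For $G=G_d$, (V1) shows that $\varphi$ is a linear combination of intrinsic volumes. The converse is the principal kinematic formula.
\end{proof}

The following example shows that one derivative is never sufficient in Theorem \ref{th1}. In the plane, the order of differentiability is therefore best possible.

\begin{example}
Let $G=G_d$ and let $T$ be a segment of unit length. The functional $m_T$ has a finite formula. It vanishes on small bodies, but not identically, so it is not a linear combination of intrinsic volumes. If $\sigma_K(u,y)$ is the length of $K\cap(y+\R u)$, then
$$m_T(tK)=t^d\int_{S^{d-1}}\int_{u^\bot}(\sigma_K(u,y)-1/t)^+\,dy\,du,$$
where $du$ is normalized. For $K_j\to K$, we have $\sigma_{K_j}\to\sigma_K$ almost everywhere. Hence the first derivative in $t$ exists and is continuous in $(t,K)$, provided that each set $\{\sigma_K=s\}$, $s>0$, has measure zero.

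This is clear if $\dim K<d$. Let $\dim K=d$. Since $\sigma_K(u,\cdot)$ is concave on the projection of $K$, it can take the value $s$ on a set of positive measure only if $s$ is its maximum and $K\cap(K-su)$ has dimension $d-1$. Then $s|\langle u,v\rangle|$ is the width of $K$ in the direction $v$, for one of the countably many normals $v$ of $(d-1)$-dimensional faces of $K$. Such directions $u$ form a null set.
\end{example}

For $G=G_d$, the invariant joint eigenvectors are the multiples of the inclusion measures, as we saw in the last proof. We do not have an explicit list of the generalized eigenvectors belonging to a body of positive diameter. For translations, such a list is obtained next.

\section{Finite translative formulas}

In this section, $G$ is the translation group, and we prove Theorem \ref{th3}. We begin with valuations.

\begin{lemma}\label{degree}
If a continuous translation invariant valuation has a finite formula for the translation group, then its homogeneous parts of degree at most $d-2$ vanish.
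\end{lemma}

\begin{proof}
If $\varphi$ has a finite formula, so has $K\mapsto\varphi(tK)$, for $t>0$. The homogeneous parts are linear combinations of these functionals. It therefore suffices to exclude the existence of a continuous translation invariant valuation $\eta\not\equiv0$ of degree $j\le d-2$ with a finite formula.

For $u\in S^{d-1}$, put
$$\eta_u(K)=\int_\R\eta(K\cap(u^\bot+tu))\,dt .$$
Let $W$ be a unit cube in $u^\bot$. The argument for \eqref{limit}, applied in each hyperplane parallel to $u^\bot$, gives $s^{1-d}A_{sW}\eta\to\eta_u$ pointwise. Hence $\eta_u\in\cV(\eta)$. In particular, $\eta_u$ is a continuous translation invariant valuation of degree $j+1$ with a finite formula.

By (V4), $\eta$ is not simple. Thus the set $U$ of directions $u$ for which $\eta(L)\ne0$ for some body $L\subset u^\bot$ is non-empty, and it is open by continuity. For such $u$ and $L$, we have $\eta_u(L+[0,u])=\eta(L)\ne0$. Replacing $\eta$ by $\eta_u$ repeatedly, we may assume that $j=d-2$.

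By (V3), applied in $u^\bot$, the restriction of $\eta$ to $u^\bot$ is the integral of a continuous function $f_u$ with respect to the surface area measure in $u^\bot$. (For $d=2$, $\eta$ is constant, and we assign half of its value to each endpoint of a segment.) We extend $f_u$ to $\R^d$ so that it is positively homogeneous of degree one and constant along lines parallel to $u$. If $F$ is a facet of a polytope, with outer unit normal $v\ne\pm u$, then
$$\int_\R V_{d-2}(F\cap(u^\bot+tu))\,dt=\|v-\langle v,u\rangle u\|\,V_{d-1}(F).$$
It follows that $\eta_u(K)=\int f_u\,dS_{d-1}(K,\cdot)$, first for $d$-polytopes and then, by continuity, for all $K$. Since $\cV(\eta)$ has finite dimension, the uniqueness statement in (V3) shows that the functions $f_u$ span a finite-dimensional space. For $u\in U$, the function $f_u$ is not linear, because $\eta_u\not\equiv0$.

We choose a non-empty open set $U'\subset U$ for which the span $E$ of $\{f_u:u\in U'\}$ has the smallest possible dimension. Each $f_u$ is a tempered distribution with vanishing derivative in direction $u$, so its Fourier transform is supported in $u^\bot$. Let $\xi\in\R^d\setminus\{0\}$. By minimality, $E$ is also spanned by the $f_u$ with $u\in U'\setminus\xi^\bot$. Hence the Fourier transform of each element of $E$ vanishes near $\xi$. These transforms are thus supported at the origin, and $E$ consists of polynomials. A polynomial which is positively homogeneous of degree one is linear, a contradiction.
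\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\varphi$ have a finite formula, and consider \eqref{primary}. By Lemma \ref{degree} and (V3), $\varphi_0$ has the stated form. We fix $i\ge1$ and write $T=T_i$.

Let $\psi\in\cV_i$, $\varepsilon>0$ and $M=T+\varepsilon B$. Since $m_T(M)>0$, the operator $A_M$ is invertible on $\cV_i$, so $\psi=A_M\eta$ with $\eta\in\cV_i$. Let $K$ be a body with $K\ominus T\ne\emptyset$, and put
$$K_\varepsilon=K\cap\big((K\ominus T)+T+2\varepsilon B\big).$$
Suppose that $K\cap(M+z)$ contains a translate $T+y$. Then $y\in K\ominus T$ and $\|y-z\|\le\varepsilon$. Hence $M+z\subset y+T+2\varepsilon B$, and so $K\cap(M+z)=K_\varepsilon\cap(M+z)$. If there is no such translate, then $\eta$ vanishes at both of these intersections, by \eqref{vanish}. Integration over $z$ gives $\psi(K)=\psi(K_\varepsilon)$. As $\varepsilon\downarrow0$, the bodies $K_\varepsilon$ decrease to $(K\ominus T)+T$. Thus,
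\begin{equation}\label{opening}
\psi(K)=\tilde\psi(K\ominus T),\qquad\text{where }\tilde\psi(L)=\psi(L+T).
\end{equation}
By \eqref{vanish}, this also holds if $K\ominus T=\emptyset$. The functional $\tilde\psi$ is continuous and translation invariant.

Formula \eqref{opening} applies to every element of $\cV_i$, in particular to $\eta$. Since erosion commutes with intersection and $(L+T)\ominus T=L$, we get
$$\tilde\psi(L)=\int_{\R^d}\eta\big((L+T)\cap(T+\varepsilon B+z)\big)\,\lambda(dz)=A_{\varepsilon B}\tilde\eta(L).$$
As $\varepsilon$ was arbitrary, Lemma \ref{small} shows that $\tilde\psi$ is a valuation.

Let $L\subset u^\bot$, where $T$ has positive width in direction $u$. For $0<t<1$, the body $t(L+T)$ contains no translate of $T$, so $\psi$ vanishes there. Letting $t\uparrow1$, we get $\tilde\psi(L)=0$. Since $T$ is not a point, these directions $u$ are dense, and $\tilde\psi$ is simple by continuity. Now (V4) and \eqref{opening} give the stated form of $\varphi_i$.

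For the converse, we have $A_MV_d(K)=V_d(K)V_d(M)$. If $f$ is continuous and $\psi(K)=\int f\,dS_{d-1}(K,\cdot)$, then
$$A_M\psi(K)=\psi(K)V_d(M)+V_d(K)\psi(M).$$
For polytopes this is the case $j=d-1$ of \cite[Corollary 5.2]{W1}, and it extends to $\cK$ since both sides are continuous in each body. Because of
$$(K\cap(M+z))\ominus T=(K\ominus T)\cap((M\ominus T)+z),$$
each summand in the theorem has a finite formula. The summands are continuous by (V4) and Lemma \ref{erosion}.
\end{proof}

\section{The polytopal case}

On $\cP$, the following lemma takes the place of Lemma \ref{small}. Its proof uses a recursion over tangent cones, an idea which we borrow from the local formulas for Ehrhart coefficients (see \cite{BV,RS}). By a polyhedron we mean a finite intersection of closed halfspaces, where $\R^d$ and $\emptyset$ are allowed. Measurability refers to the Borel sets of the Fell topology on closed sets.

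\begin{lemma}\label{local}
Let $\varphi:\cP\to\R$. Suppose that, for each $\varepsilon>0$, there is a measurable function $e$ on polyhedra with the following properties:
\begin{itemize}
\item $e(Q)$ depends only on $Q\cap\varepsilon B$, and $e(\emptyset)=0$,
\item $x\mapsto e(Q-x)$ is bounded, for each polyhedron $Q$,
\item $\varphi(P)=\int_{\R^d} e(P-x)\,\lambda(dx)$ for all $P\in\cP$.
\end{itemize}
Then $\varphi$ is local.
\end{lemma}

\begin{proof}
For a polyhedron $Q$ and $z\in Q$, let $C(Q,z)$ be the cone generated by $Q-z$. It depends only on the face $F$ with $z\in\relint F$, and we also denote it by $C(Q,F)$. It is the polar cone of $N(Q,F)$, and its lineality space $L(Q,z)$ is parallel to the affine hull of $F$. We put $Q_z=z+C(Q,z)$ for $z\in Q$, and $Q_z=\emptyset$ otherwise. Every point $z\in\R^d$ has a neighborhood in which $Q$ and $Q_z$ coincide. Applying Lebesgue's covering lemma, we obtain two facts.
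\begin{enumerate}
\item[(i)] For $P\in\cP$ there is $\delta(P)>0$ such that, in each ball of radius $\delta(P)$, the polytope $P$ coincides with one of the sets $P_y$.
\item[(ii)] For a polyhedral cone $C\ne\R^d$ with lineality space $L$, there is $\delta(C)\in(0,1)$ with the following property. For $x\in L^\bot\setminus\{0\}$, the cone $C$ coincides in $x+\delta(C)\|x\|B$ with one of the sets $C_y$, $y\notin L$.
\end{enumerate}
For (i), one covers $P+B$. For (ii), one covers the unit sphere of $L^\bot$ and uses that $C$ and $C_y$ are invariant under dilatations.

We call $z\in Q$ a {\it foot} of $x\in\R^d$ in $Q$ if $x-z\in L(Q,z)^\bot$. The relative interior of each face contains at most one foot of $x$.

Now fix $\varepsilon$ and $e$. For each polyhedral cone $C$, with lineality space $L$, we define a function $h_C$ on $L^\bot$ by
\begin{equation}\label{recursion}
h_C(x)=e(C-x)-\sum_{z}h_{C(C,z)}(x-z),
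\end{equation}
where $z$ runs through the feet of $x$ in $C$ other than $0$. These feet lie outside $L$, so $L(C,z)$ is strictly larger than $L$. Thus \eqref{recursion} is a definition by descending induction on $\dim L$, and each $h_C$ is bounded. For a polyhedron $Q$, we put
$$S(Q,x)=\sum_{z}h_{C(Q,z)}(x-z),$$
where now $z$ runs through all feet of $x$ in $Q$. By \eqref{recursion} and the invariance of $C$ under translations from $L$,
\begin{equation}\label{cones}
S(Q,x)=e(Q-x)\quad\text{if $Q$ is empty or a translate of a cone}.
\end{equation}

We claim that there are numbers $r(C)$, independent of $\varepsilon$ and $e$, such that
\begin{equation}\label{support}
h_C(x)=0\qquad\text{for }\|x\|>\varepsilon r(C).
\end{equation}
For $C=\R^d$ this is trivial. In the induction step, we choose a number $a>1$ which exceeds the finitely many numbers $r(C(C,z))$, $z\in C\setminus L$, and put $r(C)=a/\delta(C)$. Let $x\in L^\bot$ with $\|x\|>\varepsilon r(C)$. By (ii), $C$ coincides in $x+\varepsilon aB$ with a set $C_y$, $y\notin L$. Hence
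$$e(C-x)=e(C_y-x)=S(C_y,x).$$
In the interior of this ball, $x$ has the same feet in $C$ and in $C_y$, with the same tangent cones, and $0$ is not among them. Every tangent cone of $C_y$ occurs arbitrarily close to $y$, and so it is a tangent cone of $C$ at a point outside $L$. By the induction hypothesis, feet at distance at least $\varepsilon a$ from $x$ therefore contribute neither to $S(C_y,x)$ nor to the sum in \eqref{recursion}. Thus this sum is equal to $S(C_y,x)$, and \eqref{support} follows.

We can now define
$$f_\varepsilon(C)=\int_{L^\bot}h_C(x)\,dx,$$
where the integral means $h_C(0)$ if $L^\bot=\{0\}$. This function is measurable. Namely, $C(Q,z)=\lim_{j\to\infty}j(Q-z)$ and $L(Q,z)$ depend measurably on $(Q,z)$. The triples $(C,x,z)$ in which $z$ is a foot of $x$ in $C$ form a Borel set with finitely many $z$ for each $(C,x)$. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke}, such a set is a countable union of Borel graphs. Hence $(C,x)\mapsto h_C(x)$ is measurable, by induction, and so is its integral.

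Let $P\in\cP$, and choose $a>1$ larger than all numbers $r(C(P,F))$. For $t\ge\varepsilon a/\delta(P)$, (i) shows that, in each ball of radius $\varepsilon a$, the polytope $tP$ coincides with the empty set or with a translate of one of its tangent cones. The comparison of feet used above, together with \eqref{cones} and \eqref{support}, gives $e(tP-x)=S(tP,x)$ for all $x$. The points $x$ which have a foot in the relative interior of a given face form the orthogonal product of this relative interior with the normal space of the face. Integration over $x$ therefore yields
\begin{equation}\label{large}
\varphi(tP)=\sum_{j=0}^dt^j\sum_{F\in{\cal F}_j(P)}f_\varepsilon(C(P,F))V_j(F),\qquad t\ge\varepsilon a/\delta(P).
\end{equation}
The polynomials on the right side, for two values of $\varepsilon$, agree for large $t$ and hence are identical. Since $a$ and $\delta(P)$ do not depend on $\varepsilon$, we conclude that the equation in \eqref{large} holds with $f_1$ for all $t>0$. For $t=1$, this is a representation of the form \eqref{faces}.
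\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Local functionals on $\cP$ satisfy the translative formula by \cite[Corollary 5.2]{W1}, and continuous translation invariant valuations on $\cK$ satisfy it by \cite[Theorem 4.2]{W2}. Clearly, (b) implies (c).

Assume (c), and let $G$ be the translation group. Relation \eqref{limit} also holds on $\cP$, since its proof only needs a bound for $\varphi(K\cap(sM+z))$ which is uniform in $s$ and $z$. Hence the polynomial $s\mapsto A_{sM}\varphi(K)$ has degree at most $d$, and the coefficient of $s^d$ is $V_d(M)\varphi(K)$. Taking its $d$th difference with step $\tau>0$, we get
\begin{equation}\label{difference}
\varphi=\sum_{l=0}^dc_lA_{(l+1)\tau M}\,\varphi,\qquad c_l=\frac{(-1)^{d-l}}{l!\,(d-l)!\,\tau^dV_d(M)} .
\end{equation}
Here $\tau$ can be arbitrarily small. If $\varphi$ is continuous on $\cK$, Lemma \ref{small} shows that it is a valuation.

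In the polytopal case, we choose $\tau$ such that all the bodies $(l+1)\tau M$ lie in $\varepsilon B$, and put
$$e(Q)=\sum_{l=0}^dc_l\,\varphi(Q\cap(l+1)\tau M).$$
This function has the first property required in Lemma \ref{local}. The second follows from weak boundedness, and the third from \eqref{difference} and translation invariance. Hence $\varphi$ is local.
\end{proof}

The same lemma shows that locality is also necessary for kinematic formulas, such as the one for skeleton contents in \cite[Section 5]{W1}.

\begin{koro}
Let $\varphi:\cP\to\R$ be measurable, translation invariant and homogeneous. Suppose that, for each $N$, it is bounded on the polytopes in $B$ which are intersections of at most $N$ halfspaces. If \eqref{finite} holds for all $K,M\in\cP$ and one of the groups $G$, then $\varphi$ is local.
\end{koro}

\begin{proof}
The boundedness assumption and homogeneity give \eqref{limit}. As in Section 4, it follows that $\varphi=\sum_lb_lA_{M_l}\varphi$ with finitely many polytopes $M_l$ and real numbers $b_l$. By homogeneity, $\varphi=\tau^{-d}\sum_lb_lA_{\tau M_l}\varphi$ for all $\tau>0$. For small $\tau$, Lemma \ref{local} applies with
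$$e(Q)=\tau^{-d}\sum_lb_l\int_H\varphi(Q\cap\tau\vartheta M_l)\,\nu(d\vartheta),$$
and the assertion follows.
\end{proof}

\section{Poisson processes and Boolean models}

Let $\varphi$ be continuous and $G$-invariant on $\cK$. For a finite measure $\Theta$ on $\cK$ with finite support, let $X$ be the Poisson particle process with intensity measure
$$\int_\cK\int_G{\bf 1}\{gK\in\cdot\}\,\mu(dg)\,\Theta(dK).$$
The intersection process $X_k$ consists of the non-empty intersections of $k$ different particles, counted with multiplicity. With $A_\Theta=\int A_M\,\Theta(dM)$, the multivariate Mecke formula gives for the mean sum of $\varphi$ over $X_k$, per unit volume,
$$\overline\varphi(X_k)=\frac1{k!}\int_\cK A_\Theta^{k-1}\varphi\,d\Theta$$
(compare \cite[Section 7]{W1}). We fix a bounded real sequence $(a_k)$ with $a_2\ne0$, and consider
$$I(\Theta)=\sum_{k=1}^\infty a_k\,\overline\varphi(X_k).$$
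The series converges, since $A_\Theta$ is bounded for the norms $\|\cdot\|_r$.

Three choices are of interest. If only $a_2=1$ is non-zero, we get the second intersection density. For $a_k=(-1)^{k-1}$, we get the inclusion-exclusion series, which for a valuation is the density of $\varphi$ for the Boolean model generated by $X$. For $a_k=1$ and $\varphi=V_iV_j$, we get the series which enter the asymptotic covariances of the intrinsic volumes of the Boolean model in \cite{HLS}.

We say that $I$ is {\it determined by finitely many mean values} if there are functions $\beta_1,\dots,\beta_n$ on $\cK$ such that $I(\Theta)$ depends only on the numbers $\int\beta_i\,d\Theta$. The form of this dependence is arbitrary.

\begin{theorem}\label{Poisson}
The series $I$ is determined by finitely many mean values if and only if $\varphi$ has a finite formula for $G$. In the isotropic case $G=G_d$, and for regular $\varphi$, this happens exactly for the linear combinations of intrinsic volumes. For the translation group, it happens exactly for the functionals in Theorem \ref{th3}.
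\end{theorem}

\begin{proof}
Let $\varphi$ have a finite formula. Then $I(\Theta)$ is determined by the $\Theta$-integrals of a basis of $\cV(\varphi)$ and of the matrix entries of $M\mapsto A_M$ in this basis.

Conversely, let $I$ be determined by the mean values of $\beta_1,\dots,\beta_n$. Comparing the coefficients of $t^2$ in $I(t\Theta)$, we see that the same is true for $b(\Theta,\Theta)$, where $b$ is the symmetric bilinear form
$$b(\Theta,\Theta')=\int_\cK\int_\cK A_M\varphi(K)\,\Theta(dK)\,\Theta'(dM).$$
Let $\sigma$ be a signed measure of finite support with $\int\beta_i\,d\sigma=0$ for all $i$. For $\Theta\ge|\sigma|$, the function $t\mapsto b(\Theta+t\sigma,\Theta+t\sigma)$ is constant on $[-1,1]$, hence $b(\Theta,\sigma)=0$. We apply this to $|\sigma|$ and to $|\sigma|+\delta_K$, and get
$$\int_\cK A_M\varphi(K)\,\sigma(dM)=0$$
for every $K$. Since $\sigma$ was arbitrary, $M\mapsto A_M\varphi(K)$ is a linear combination of $\beta_1,\dots,\beta_n$. This is \eqref{finite}. The remaining assertions follow from Theorems \ref{th1} and \ref{th3}.
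\end{proof}

For example, let $i,j\ge1$. The product $V_iV_j$ is homogeneous of degree $i+j$ and positive on bodies of dimension $\max(i,j)<i+j$, so it is not a linear combination of intrinsic volumes. Hence there is no finite kinematic formula for second moments, and the corresponding covariance series cannot be expressed by finitely many mean values of the grains, whichever grain functionals are used. The same conclusions hold for the diameter, the inradius and the circumradius, which are homogeneous of degree one but are not multiples of $V_1$.

\end{document}
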